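\documentclass{appolb}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}
\title{Heavy quarks in the instanton vacuum to all orders in the density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I prove that a random superposition of instantons with a finite mean square field has no area law, however dense it is, except possibly on a set of densities of Hausdorff dimension zero. At low density $n$, I prove that the Diakonov--Petrov--Pobylitsa potential holds at infinite time, with a mean error of order $n^2$ up to logarithms.
\end{abstract}

\section{Introduction}

This note was prompted by Musakhanov's memoir of Diakonov, Petrov and Polyakov~\cite{memoir}. The memoir contains no theorem or calculation to improve. Its account ends with the application of the instanton vacuum to heavy quarks, and that is the work I take further.

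These applications let the heavy quark meet one instanton at a time. I remove this approximation for the heavy-quark mass and the static potential in an ensemble of independent instantons. I follow the subject period by period and prove each result where its question arose.

\section{The years 1978--89}

The instanton contribution to the static potential was given by Callan {\it et al.}~\cite{CDGWZ}. Diakonov, Petrov and Pobylitsa~\cite{DPP} derived it in the instanton vacuum of Ref.~\cite{DP84}. I first define the ensemble, in a slightly more general form.

A pseudoparticle has a centre $z\in\mathbb R^4$, a shape label, and a colour orientation $U\in SU(N)$, $N\ge2$. Let $\omega$ denote the centre and the label, and let $d\omega$ be $d^4z$ times a probability distribution of labels. The pseudoparticles form a Poisson process of intensity $n\,d\omega\,dU$, where $dU$ is the Haar measure. The gauge field and the Wilson loop are
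\begin{equation}
A_\mu(x)=\sum_i U_i\,a_\mu(x;\omega_i)\,U_i^\dagger,\qquad
W_\Gamma(n)=\Big\langle\frac1N\tr P\,e^{\,i\oint_\Gamma A_\mu dx_\mu}\Big\rangle .
\end{equation}
The profile $a_\mu$ is Hermitian and traceless, and it depends on $x$ and $z$ through $x-z$. Let $|a|$ be the largest operator norm of $e_\mu a_\mu$ over unit vectors $e$. I assume throughout that the field has a \emph{finite mean square}:
\begin{equation}
\int d\omega\,|a(0;\omega)|^2<\infty. \label{ms}
\end{equation}

In the \emph{instanton ensemble} the label consists of a sign and a size $\rho$ with distribution $\nu$. For $z=0$,
\begin{equation}
a_\mu(x)=\eta^{\mp}_{b\mu\lambda}\tau_b\,\frac{\rho^2x_\lambda}{x^2(x^2+\rho^2)},
\end{equation}
with the Pauli matrices in a $2\times2$ corner. A bar will denote the average over sizes. The integral (\ref{ms}) equals $\pi^2\overline{\rho^2}$.

On a straight line at distance $y$ from the centre, the tangential field has a fixed colour direction. Its norm $f$ and the total phase $\alpha$ are
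\begin{equation}
f(t,y)=\frac{\rho^2y}{(t^2+y^2)(t^2+y^2+\rho^2)},\qquad
\alpha(y)=\int f\,dt=\pi-\frac{\pi y}{\sqrt{y^2+\rho^2}} . \label{f}
\end{equation}
The mass shift and the potential of Ref.~\cite{DPP} are $nm$ and $nv(r)$, where
\begin{align}
m&=\frac2N\,\overline{\int d^3y\,(1-\cos\alpha)},\\
v(r)&=\frac2N\,\overline{\int d^3y\,\big(1-\cos\alpha_1\cos\alpha_2-\hat{\bf y}_1\cdot\hat{\bf y}_2\sin\alpha_1\sin\alpha_2\big)} . \label{v}
\end{align}
Here ${\bf y}_1={\bf y}$, ${\bf y}_2={\bf y}+{\bf r}$ and $\alpha_j=\alpha(|{\bf y}_j|)$.

These are the first terms of a formal expansion in $n$. The potential itself requires $T\to\infty$ at fixed $n$, and then the quarks meet arbitrarily many overlapping instantons. The ensemble has no Hamiltonian that would ensure that the loop is positive or that the limit exists. For the $r\times T$ rectangle I therefore define
\begin{equation}
V(r;n)=\liminf_{T\to\infty}\frac1T\ln\frac1{|W_{r\times T}(n)|}\ \ge 0. \label{V}
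\end{equation}
This is the usual potential whenever the usual limit exists. The mass shift $\Delta M(n)$ is defined in the same way from a straight line of length $T$.

\section{The years 1990--2000}

In this period it was asked whether a \emph{dense} ensemble can confine. Fukushima {\it et al.}~\cite{Fuk} reported a string tension in simulations. Brower {\it et al.}~\cite{BCNS} found a much smaller slope and expected the potential to level off. Diakonov and Petrov~\cite{DP98} showed how a levelling potential can imitate a linear one, and they reported that the second term in the density is small for their parameters. Teper~\cite{Teper} pointed out that the dilute-gas argument need not apply to size distributions such as $\nu\sim\rho^{-5}$, for which the packing fraction diverges.

The absence of confinement has since been generally accepted~\cite{LNT}. As far as I know, the evidence consists of low orders in the density and of simulations. The following theorem has no restriction on the density. For a rectifiable loop $\Gamma$, put
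\begin{equation}
h_\Gamma(\omega)=\oint_\Gamma\|a_\mu(x;\omega)\,dx_\mu\|,\qquad
\tau_\Gamma=\frac12\int d\omega\,h_\Gamma(\omega)^2 .
\end{equation}
By (\ref{ms}), $\tau_\Gamma$ is finite. The letter $C$ denotes constants that may change from line to line.

\begin{theorem}
{\rm(a)} There is an absolute constant $C$ such that, for every profile satisfying (\ref{ms}), every $\Gamma$ and every $b>0$,
\begin{equation}
\int_0^b\ln\frac1{|W_\Gamma(n)|}\,dn\le C\,b^2\,\tau_\Gamma .
\end{equation}
{\rm(b)} Let $L\Gamma$ be a fixed loop dilated by $L$. For all $n>0$ outside a set of Hausdorff dimension zero,
\begin{equation}
\liminf_{L\to\infty}\frac1{L^2}\ln\frac1{|W_{L\Gamma}(n)|}=0 .
\end{equation}
Thus there is no area law. This covers every instanton ensemble with $\overline{\rho^2}<\infty$.

\noindent{\rm(c)} In an instanton ensemble with $\overline{\rho^3}<\infty$, for all $r$ and $b$,
\begin{equation}
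\int_0^bV(r;n)\,dn\le C\,\overline{\rho^3}\,b^2 .
\end{equation}
Moreover, $\liminf_{r\to\infty}V(r;n)<\infty$ for all $n>0$ outside a set of Hausdorff dimension zero.
\end{theorem}

The difficulty is that $W_\Gamma$ averages an oscillating quantity, so a lower bound must exclude cancellations. I do this by making $n$ complex. The idea of obtaining lower bounds from subharmonicity in a complex parameter is borrowed from Herman's work on Lyapunov exponents~\cite{Herman}. The expansion in the first lemma is the standard one for Poisson processes~\cite{LP}.

\begin{lemma}
$W_\Gamma(n)$ extends to an entire function with $W_\Gamma(0)=1$ and $|W_\Gamma(n)|\le e^{\tau_\Gamma|n|}$.
\end{lemma}

\noindent{\it Proof.} First restrict the centres to a box. Let $w(s_1,\dots,s_k)$ be the normalized trace of the loop in the field $\sum_is_iU_ia(\omega_i)U_i^\dagger$, with real $s_i$. Expanding the normalization factor of the Poisson distribution gives
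\begin{equation}
W_\Gamma(n)=\sum_{k\ge0}\frac{n^k}{k!}\int d\omega_1\cdots d\omega_k\,\langle\Delta_1\cdots\Delta_k\,w\rangle_U , \label{series}
\end{equation}
where
\[
\Delta_iw=w|_{s_i=1}-w|_{s_i=0}=\partial_iw|_{s_i=0}+\int_0^1(1-s_i)\,\partial_i^2w\,ds_i .
\]
The term $\partial_iw|_{s_i=0}$ is linear in $U_iaU_i^\dagger$ and has no other dependence on $U_i$. Its average vanishes because $a$ is traceless.

Each derivative inserts the field of one pseudoparticle somewhere on $\Gamma$, between unitary transporters. Hence $|\partial_1^2\cdots\partial_k^2w|\le\prod_ih_\Gamma(\omega_i)^2$, and the integrand in (\ref{series}) is bounded by $\prod_i\frac12h_\Gamma(\omega_i)^2$. This proves the bound and lets the box grow to $\mathbb R^4$.

The limit is the average in the infinite system. Indeed, by (\ref{ms}) the field converges in mean square at each point of $\Gamma$, and two transporters differ by at most $\oint\|(A-A')_\mu dx_\mu\|$. \hfill$\Box$

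\medskip
A fixed number of pseudoparticles at density $n$ gives the same infinite-volume limit, by dominated convergence in the corresponding finite sum.

\begin{lemma}
Let $s\ge0$ be superharmonic in the half-plane $\re\zeta>0$, and let $0<x_0\le1$. Let $\mu$ be a probability measure on $[1,3]$ with
\[
Q=\sup_{w\in\mathbb C}\int\ln^+\frac1{|x-w|}\,d\mu(x)<\infty .
\]
Then $\int s\,d\mu\le243\,(1+Q)\,s(x_0)/x_0$.
\end{lemma}

\noindent{\it Proof.} By the Riesz decomposition~\cite{Ransford}, $s$ is a nonnegative harmonic function plus a positive superposition of the Green functions
\[
g(\zeta,w)=\ln\Big|\frac{\zeta+\bar w}{\zeta-w}\Big|,\qquad \re w>0 .
\]
It suffices to treat each part. On the positive axis the harmonic part is a positive superposition of $x$ and of the kernels $x/(x^2+y^2)$. Its ratio to $x$ is nonincreasing, so it obeys the bound with constant 3.

For the Green function, $|x+\bar w|^2-|x-w|^2=4x\re w$ gives
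\[
\frac{2x\re w}{|x+\bar w|^2}\le g(x,w)\le\frac{2x\re w}{|x-w|^2}.
\]
In particular, $g(x_0,w)/x_0\ge2\re w/(1+|w|)^2$.

If $w$ is at distance at least $1/2$ from $[1,3]$, then $1+|w|\le9|x-w|$ for $x\in[1,3]$. So $g(x,w)\le243\,g(x_0,w)/x_0$.

Otherwise $\re w\ge1/2$ and $|w|\le7/2$. Then $g(x_0,w)/x_0\ge4/81$, while $\int g(x,w)\,d\mu\le\ln\frac{13}2+Q$. The bound holds again. \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem 1.} (a) By Lemma 1, $s=2b\tau_\Gamma-\ln|W_\Gamma(n)|$ is nonnegative and superharmonic in $|n|<2b$, and it equals $2b\tau_\Gamma$ at $n=0$. The map $\zeta=(2b+n)/(2b-n)$ takes this disc to the half-plane, $0$ to $1$, and $[0,b]$ to $[1,3]$. For $n\ge0$ we have $|W_\Gamma|\le1$. Lemma 2 with $x_0=1$ therefore gives
\begin{equation}
0\le\int\ln\frac1{|W_\Gamma|}\,d\mu\le486\,(1+Q)\,b\,\tau_\Gamma \label{mu}
\end{equation}
for any probability measure $\mu$ on $[0,b]$, with $Q$ computed from its image. The image of $dn/b$ has density at most 1, so $Q\le2$. This proves (a).

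(b) The function $G(x)=\int d\omega\,|a(0;\omega)|\,|a(x;\omega)|$ is an autocorrelation of square-integrable functions. It is bounded and tends to zero at infinity. By dominated convergence,
\[
L^{-2}\tau_{L\Gamma}\le\frac12\oint_\Gamma\oint_\Gamma G\big(L(x-x')\big)\,|dx|\,|dx'|\to0 .
\]
Take $L$ through the integers. By (\ref{mu}) and Fatou's lemma, the lower limit in (b) vanishes $\mu$-almost everywhere for every $\mu$ with $Q<\infty$.

Frostman's lemma~\cite{Mattila} states that a Borel set of positive Hausdorff dimension carries a compactly supported probability measure with $\mu(I)\le C|I|^\delta$ for all intervals $I$ and some $\delta>0$. Such a measure has $Q<\infty$. The exceptional set therefore has dimension zero.

(c) For a straight segment of length $l$, $h$ is the convolution of $f(\cdot,y)$ with the indicator function of the segment. Since $\alpha=O(\rho^2/y^2)$ at large $y$, Young's inequality gives
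\begin{equation}
\int d\omega\,h^2\le l\;\overline{\int d^3y\,\alpha^2}=C\,\overline{\rho^3}\,l . \label{segment}
\end{equation}
Hence $\tau_{r\times T}\le C\,\overline{\rho^3}\,(T+r)$. Divide (\ref{mu}) by $T$ and apply Fatou's lemma to obtain
\[
\int V(r;n)\,d\mu\le C(1+Q)\,b\,\overline{\rho^3},
\]
uniformly in $r$. The choice $d\mu=dn/b$ gives the first claim. Fatou's lemma in $r$ and Frostman's lemma give the second. \hfill$\Box$

\medskip
Part (c) covers the tail $\nu\sim\rho^{-5}$ discussed by Teper, and part (b) covers every tail $\rho^{-p}$ with $p>3$. At the borderline $p=3$ the first-order potential already rises linearly~\cite{DP98}. The confining ensembles of merons and regular-gauge instantons~\cite{LNT} have fields that decay as $1/|x|$, and so they violate (\ref{ms}).

\section{The years from 2000 to the present}

Formula (\ref{v}) has been used for spin-dependent forces~\cite{Yakh}, combined with gluon exchange~\cite{MRY}, and applied to denser ensembles~\cite{SZ}. The mass shift sets the strength of the heavy-light interaction of Ref.~\cite{Hong}. That interaction has recently been extended to any number of light flavours~\cite{Rakh}, still with one instanton at a time. I know of no bound on the terms omitted from $nm$ and $nv(r)$. The next theorem gives one.

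Choose units with $\overline{\rho^3}=1$. Assume either that $\overline{\rho^4}<\infty$, and put $q=1$, or that $\nu(\rho)=O(\rho^{-5})$ at large $\rho$, and put $q=2$.

\begin{theorem}
There is a constant $C$, depending only on $\nu$, such that for all $N\ge2$, all $r>0$, and all $n,b\in(0,e^{-4}/4]$,
\begin{gather}
V(r;n)\ge nv(r)-Cn^2\ln^q(1/n), \label{T2a}\\
\int_0^b|V(r;n)-nv(r)|\,dn\le Cb^3\ln^q(1/b). \label{T2b}
\end{gather}
The same bounds hold with $\Delta M(n)$ and $m$ in place of $V(r;n)$ and $v(r)$.
\end{theorem}

In particular, the error exceeds $\Lambda n^2\ln^q(1/n)$ on at most a fraction $C/\Lambda$ of the densities in $[b/2,b]$, uniformly in $r$.

The proof first bounds $|W|$ from above for complex $n$. The bound is nearly attained at $n\sim1/T$, and Lemma 2 carries this fact to fixed $n$.

\medskip
\noindent{\it Step 1: clusters.} Let $E$ be the space of $N\times N$ matrices with the scalar product $(X,Y)=\tr X^\dagger Y/N$. Take $T\ge r$ and describe the rectangle by a parameter $t\in[-r,T+r]$.

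For $0\le t\le T$, a matrix $X$ is transported along both long sides, with generator $X\mapsto A_4(t,{\bf x}_1)X-XA_4(t,{\bf x}_2)$. In the two end intervals it is multiplied on the left by the transporters along the short sides. Then $W=\langle({\bf 1},{\cal U}{\bf 1})\rangle$, where ${\cal U}$ is a time-ordered exponential.

The generator is a sum over pseudoparticles. Each term $H(t)$ has norm at most $\varphi(t;\omega)$, the sum of the norms of the tangential fields at the one or two points involved. By (\ref{f}), $\int\varphi\,dt=h_\Gamma\le4\pi$.

Insert the Dyson series into (\ref{series}). The differences $\Delta_i$ keep the terms in which every pseudoparticle occurs. The orientation average removes those in which one of them occurs only once. Define a \emph{cluster} and its weight by
\[
\gamma=(\omega;\,t_1<\dots<t_j),\quad j\ge2,\qquad d\sigma(\gamma)=d\omega\prod_{i=1}^j\varphi(t_i;\omega)\,dt_i .
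\]
The total weight is finite, and
\begin{equation}
\langle{\cal U}\rangle=\sum_{k\ge0}\frac{n^k}{k!}\int d\sigma(\gamma_1)\cdots d\sigma(\gamma_k)\,K(\gamma_1,\dots,\gamma_k). \label{cl}
\end{equation}
Here $K$ is the orientation average of the time-ordered product of all the factors $iH(t_i)/\varphi(t_i)$, so $\|K\|\le1$.

For $\kappa\ge1$, let $\sigma_\kappa$ be the weight with an extra factor $\kappa^j$. On the long sides, summing over the intermediate times of a cluster costs at most $e^{2\pi\kappa}$. The clusters with first time $t$ and last time $t+s$ thus have $\sigma_\kappa$-weight at most $C_\kappa D(s)\,dt\,ds$, where
\[
D(s)=\int d\omega\,\varphi(t;\omega)\,\varphi(t+s;\omega).
\]
At fixed size, the Schwarz inequality bounds this integral by $4\pi^2\rho^2$. The inequality $f\le\rho^2/|x-z|^3$ and scaling bound it by $C\rho^4/s^2$. Both bounds are uniform in $r$. Hence $D(s)\le C\,\overline{\rho^4/(s+\rho)^2}$, and for $\ell\ge2$,
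\begin{equation}
\int_0^\infty\! D\,ds\le C,\qquad
\int_0^\infty\!\min(s,\ell)\,D\,ds\le C\,\overline{\rho^4\ln(1+\ell/\rho)}\le C\ln^q\ell . \label{D}
\end{equation}

By (\ref{segment}) and the Schwarz inequality, the clusters that touch a short side have $\sigma_\kappa$-weight at most
\begin{equation}
C_\kappa\int d\omega\,h_{\rm short}\,h_\Gamma\le C_\kappa\sqrt{rT}, \label{side}
\end{equation}
where $h_{\rm short}$ is the part of $h_\Gamma$ that comes from the short sides.

\medskip
\noindent{\it Step 2: the singlet is the lowest channel.} One instanton acts on two infinite lines as ${\cal U}_\infty X=w_1Xw_2^\dagger$, with $w_j=U(e^{\pm i\alpha_j\hat{\bf y}_j\cdot\boldsymbol\tau}\oplus1)U^\dagger$. Put
\[
{\cal V}=\overline{\int d^3y\,\langle1-{\cal U}_\infty\rangle_U}\,.
\]
This operator commutes with colour rotations. By Schur's lemma it has one eigenvalue on the singlet ${\bf 1}$ and one, $v_A$, on the traceless matrices. The singlet eigenvalue is (\ref{v}). I claim that
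\begin{equation}
v\le v_A . \label{order}
\end{equation}

Put $c_j=1-\cos\alpha_j$ and ${\bf e}({\bf y})=\hat{\bf y}\sin\alpha$, and define
\[
P=\overline{\int d^3y\,c_1c_2}\ge0,\qquad S=\overline{\int d^3y\,{\bf e}({\bf y}_1)\cdot{\bf e}({\bf y}_2)} .
\]
Then $v=2m-2(P+S)/N$. The trace of ${\cal U}_\infty$ on $E$ is $(N-2c_1)(N-2c_2)$, so $v+(N^2-1)v_A=2N^2m-4P$. It follows that
\[
(N^2-1)(v_A-v)=2(N-2)P+2NS .
\]

It remains to show that $S\ge0$. Write ${\bf e}=-\nabla\psi$ with $\psi(y)=\int_y^\infty\sin\alpha\,dy'>0$. Integration by parts turns the integrand of $S$ into $\psi({\bf y}_2)\,\nabla\cdot{\bf e}({\bf y}_1)$, and $\nabla\cdot{\bf e}=y^{-2}(y^2\sin\alpha)'$. The function
\[
y^2\alpha=\frac{\pi\rho^2}{1+\rho^2/y^2+\sqrt{1+\rho^2/y^2}}
\]
increases with $y$. So does $\sin\alpha/\alpha$, because $\alpha$ decreases from $\pi$ to $0$. Thus $\nabla\cdot{\bf e}\ge0$, which proves (\ref{order}). We also have $0\le v\le2m\le C$.

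\medskip
\noindent{\it Step 3: one time block.} Let $M_\ell(n)$ be the series (\ref{cl}) restricted to clusters on the long sides with all times in $[0,\ell]$. These clusters have total weight at most $C\ell$. I claim that for $\ell\ge2$, $|n|\ell\le u$ and any fixed $u$,
\begin{equation}
\|M_\ell(n)-e^{-n\ell{\cal V}}\|\le C_u\,|n|\ln^q\ell . \label{block}
\end{equation}

The operators $K(\gamma)$ commute with colour rotations, and hence, by Schur's lemma, with each other. If the spans $[t_1,t_j]$ of the clusters are pairwise disjoint, then $K(\gamma_1,\dots,\gamma_k)=\prod_iK(\gamma_i)$. By (\ref{D}), the pairs with overlapping spans have weight
\[
O_\ell\le C\ell\int_0^\ell\!\!\int_0^\ell(s+s')\,D(s)D(s')\,ds\,ds'\le C\ell\ln^q\ell .
\]
With $K_1=\int d\sigma\,K(\gamma)$ taken over the block, this gives
\[
\|M_\ell-e^{nK_1}\|\le\sum_{k\ge2}\frac{|n|^k}{k!}\,2\binom k2O_\ell\,(C\ell)^{k-2}\le C_u|n|\ln^q\ell .
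\]

By invariance under time translations, $-\ell{\cal V}$ is the integral of $K(\gamma)$ over all clusters on the infinite lines whose first time lies in $[0,\ell]$. It differs from $K_1$ by the clusters that end after $\ell$. Their weight is at most $C\ln^q\ell$, by (\ref{D}). This proves (\ref{block}).

Now fix $u>0$ and take $\ell=T$, $n=u/T$. By (\ref{side}), the terms of (\ref{cl}) that contain a cluster touching a short side contribute at most $e^{Cu}(e^{Cu\sqrt{r/T}}-1)$. Therefore
\begin{equation}
\lim_{T\to\infty}W_{r\times T}(u/T)=e^{-uv}. \label{limit}
\end{equation}

\medskip
\noindent{\it Step 4: an upper bound at all times.} I claim that for $\re n\ge0$, $|n|\le1/4$ and $T\ge r$,
\begin{equation}
\ln|W_{r\times T}(n)|+Tv\re n\le C_1(1+r)+C_1T|n|^2\ln^q(1/|n|), \label{upper}
\end{equation}
with $C_1$ depending only on $\nu$. For $T|n|<1$ this follows from Lemma 1 and (\ref{segment}).

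Otherwise, cut $[0,T]$ into $J=\lceil T|n|\rceil$ blocks of length $\ell=T/J$, so that $1/(2|n|)\le\ell\le1/|n|$. By (\ref{order}) and (\ref{block}),
\[
\|M_\ell(n)\|\le B:=e^{-\ell v\re n}\,(1+C|n|\ln^q\ell),\qquad B\ge e^{-C}.
\]

Call a cluster \emph{inner} if all its times lie in one block, and \emph{outer} otherwise. Fix the outer clusters in (\ref{cl}) and their orientations. Each inner cluster has its own independent orientation, so the sum over inner clusters factorizes into a product of block operators.

A block with no outer time contributes $M_\ell(n)$. Any other block contributes an operator of norm at most $e^{C|n|\ell}$, which is at most $\kappa B$ for a suitable constant $\kappa\ge1$. The number of such blocks is at most the total number of outer times. The short sides contribute factors of norm at most 1. Summing over the outer clusters gives
\[
|W_{r\times T}(n)|\le B^J\exp\big(|n|\,\sigma_\kappa({\rm outer})\big).
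\]

For given $s$, the times $t$ for which $t$ and $t+s$ lie in different blocks have measure at most $J\min(s,\ell)$. By (\ref{D}) and (\ref{side}),
\[
\sigma_\kappa({\rm outer})\le CJ\ln^q\ell+C\sqrt{rT}.
\]
Since $J\le2T|n|$ and $2|n|\sqrt{rT}\le r+T|n|^2$, we obtain (\ref{upper}). Dividing by $T$ at real $n$ proves (\ref{T2a}).

\medskip
\noindent{\it Step 5: the matching lower bound.} Put $R=4b\le e^{-4}$ and consider the half-disc $|n|<R$, $\re n>0$. The function $x^{1/2}\ln^q(1/x)$ increases on $(0,R]$, so
\[
|n|^2\ln^q(1/|n|)\le R^{1/2}\ln^q(1/R)\,|n|^{3/2}.
\]
The harmonic function
\[
\chi(n)=18R^{1/2}\re n-2\re n^{3/2}
\]
satisfies $\chi\ge|n|^{3/2}$ there. Indeed, with $\theta=\arg n$,
\[
\chi/|n|^{3/2}\ge18\cos\theta-2\cos(3\theta/2).
\]
The right side is at least 1, because $18\cos\theta\ge3$ for $|\theta|\le4\pi/9$ and $\cos(3\theta/2)\le-1/2$ for the remaining angles.

By (\ref{upper}), the function
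\[
s(n)=C_1(1+r)+C_1TR^{1/2}\ln^q(1/R)\,\chi(n)-Tv\re n-\ln|W_{r\times T}(n)|
\]
is nonnegative and superharmonic in the half-disc. By (\ref{limit}),
\begin{equation}
\limsup_{T\to\infty}s(u/T)\le C_1(1+r)+18\,C_1\,uR\ln^q(1/R). \label{s0}
\end{equation}

The map $\zeta=n/[b(1-n^2/R^2)]$ takes the half-disc conformally onto the half-plane and $[b,2b]$ into $[1,3]$. The image of $dn/b$ has density at most 1. The point $u/T$ goes to $x_0\ge u/(bT)$, and $x_0\le1$ for large $T$. Lemma 2 gives
\begin{equation}
\frac1T\int_b^{2b}s(n)\,dn\le C\,b^2\,\frac{s(u/T)}u . \label{mean}
\end{equation}

For $n\in[b,2b]$, inequality (\ref{upper}) and the choice of $\chi$ give
\[
0\le\frac1T\ln\frac1{|W_{r\times T}(n)|}-nv+C_1n^2\ln^q\frac1n+\frac{C_1(1+r)}T\le\frac{s(n)}T .
\]
Integrate this and use (\ref{s0}) and (\ref{mean}). Let $T\to\infty$, using Fatou's lemma, and then let $u\to\infty$. The term that depends on $r$ drops out, leaving
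\[
\int_b^{2b}\Big(V(r;n)-nv+C_1n^2\ln^q\frac1n\Big)\,dn\le Cb^3\ln^q\frac1b .
\]
The integrand is nonnegative, so $\int_b^{2b}|V-nv|\,dn$ obeys a bound of the same form. Summing over the intervals $[2^{-j-1}b,2^{-j}b]$, $j\ge0$, proves (\ref{T2b}).

For a single line, take $E=\mathbb C^N$. There are no short sides, ${\cal V}$ is $m$ times the identity, and Step 2 is not needed. The other steps are unchanged. \hfill$\Box$

\section{In place of a conclusion}

Two statements that rested on low orders in the density and on simulations now hold, in the forms given above, with all overlaps of instantons included. Independent, randomly oriented pseudoparticles with a finite mean square field have no confining range of densities. At low density, their heavy-quark mass and potential are those of Diakonov, Petrov and Pobylitsa, with an error bound that is uniform in the distance.

The results have three limits. I have not shown that the exceptional set in Theorem 1 is empty, and the upper bound on $V$ in Theorem 2 holds only in the mean over $n$. The constants are too crude to give a numerical error at the phenomenological density. Finally, the pseudoparticles are independent, so neither their mutual interactions nor the light-quark determinant behind the heavy-light vertex of Refs.~\cite{Hong,Rakh} is included.

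\end{document}
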